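\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{def-non}{Definition}

\begin{document}

\title[On indecomposable polynomials]{On indecomposable polynomials of degree prime to the characteristic}
\author{Claude}
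\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. When $p=0$, work of Feit and M\"uller determines the indecomposable polynomials over $k$ whose monodromy group is neither alternating nor symmetric. When $p>0$, wild ramification produces many more examples, and Guralnick and Zieve have asked for a classification. In this paper we solve this problem for $p \geqs 5$ in every degree $n>31$ that is prime to $p$. Apart from cyclic and Dickson polynomials, there are just two explicit families, with monodromy group $\PGL_m(q)$ for a power $q$ of $p$. As an application, we determine the reducible polynomials $f(X)-g(Y)$ with $f$ and $g$ indecomposable of such degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $k$ be an algebraically closed field of characteristic $p$. A polynomial $f \in k[X]$ of degree $n \geqs 2$ is \emph{indecomposable} if it is not a composition of two polynomials of smaller degree. It is \emph{equivalent} to each polynomial $\mu \circ f \circ \lambda$ with $\lambda$ and $\mu$ of degree $1$. If $f' \ne 0$, then the \emph{monodromy group} of $f$ is the Galois group $G$ of $f(X)-t$ over $k(t)$, viewed as a permutation group on the $n$ roots. It is primitive precisely when $f$ is indecomposable. An inertia group $H$ at infinity is solvable and transitive, so every polynomial yields a factorization $G=HK$ with a solvable factor, where $K$ is a point stabilizer.

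In characteristic $0$, a theorem of Feit \cite{Fe} and M\"uller \cite{Mu95} shows that the monodromy group of an indecomposable polynomial is cyclic, dihedral, alternating or symmetric, with finitely many exceptions, all of degree at most $31$. One of the motivations was the problem of Davenport, Lewis and Schinzel \cite{DLS} on the reducibility of $f(X)-g(Y)$, which Fried \cite{Fr73} had translated into group theory.

Much less is known when $p>0$. Guralnick and Saxl \cite{GS} used the factorization $G=HK$ to list the groups that might occur, and infinite families of classical groups do occur (see \cite{Ab94,Ab97,AI}, for example). In particular, Abhyankar's \emph{projective polynomials} \cite{Ab97} realize $\PGL_m(q)$, for $q$ a power of $p$, in degree prime to $p$. They lead to reducible polynomials $f(X)-g(Y)$ of unbounded degree, as shown by Fried \cite{Fr99} and Bluher \cite{Bl}. It is harder to find \emph{all} the polynomials with a given group, since Riemann's existence theorem is not available. In \cite[Section 1]{GZ}, Guralnick and Zieve raise the problem of classifying the indecomposable polynomials whose monodromy group is neither alternating nor symmetric. Their paper and its companion \cite{GRZ} treat the groups with socle $\PSL_2(q)$ in degree $q(q-1)/2$, apart from one type of ramification when $q$ is odd.

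Our aim is to solve this problem when $p \geqs 5$ and $n>31$ is prime to $p$. To state the result, we need to introduce two families of polynomials. Given a prime power $q$, we write $[i] = (q^i-1)/(q-1)$.

\begin{def-non}
Let $q$ be a power of $p$, let $m \geqs 2$ and $\ba = (a_1, \ldots, a_m) \in k^m$, and set $S = \{i \,:\, a_i \ne 0\}$. For a positive integer $r$, the pair $(\ba,r)$ is \emph{admissible} if
\[
m \in S, \quad \gcd(S)=1, \quad \mbox{$r$ divides $[m-i]$ for all $i \in S$.}
\]
In this case we set
\[
f_{\ba}(X) = \sum_{i=1}^{m} a_i^{q^i}X^{[i]}, \qquad g_{\ba}(X) = \sum_{i=1}^{m} a_iX^{[m]-[m-i]}.
\]
In each of these polynomials the exponents are congruent modulo $r$, so there are unique polynomials $f_{\ba,r}$ and $g_{\ba,r}$, of degree $[m]$, such that
\[
f_{\ba,r}(X^r) = f_{\ba}(X)^r, \qquad g_{\ba,r}(X^r) = g_{\ba}(X)^r.
\]
\end{def-non}

Recall that the \emph{Dickson polynomial} $D_n$ is defined by $D_n(X+X^{-1}) = X^n+X^{-n}$.

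\begin{theorem}\label{t:main}
Let $k$ be an algebraically closed field of characteristic $p \geqs 5$. Let $f \in k[X]$ be indecomposable of degree $n>31$, where $n$ is prime to $p$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] The monodromy group of $f$ is $A_n$ or $S_n$.
\item[{\rm (ii)}] $n$ is a prime and $f$ is equivalent to $X^n$ or $D_n$.
\item[{\rm (iii)}] $n = (q^m-1)/(q-1)$ for a power $q$ of $p$, and $f$ is equivalent to $f_{\ba,r}$ or $g_{\ba,r}$ for an admissible pair $(\ba,r)$.
\end{itemize}
\end{theorem}

Our second result shows that every polynomial in part (iii) is a genuine example.

\begin{theorem}\label{t:main2}
Suppose $p \geqs 5$ and $(\ba,r)$ is admissible. Then $f_{\ba,r}$ and $g_{\ba,r}$ are indecomposable, with monodromy group $\PGL_m(q)$.
\end{theorem}

\begin{remk}\label{r:1}
We make some comments on these statements.
\begin{itemize}
\item[{\rm (a)}] The $f_{\ba}$ are projective polynomials in the sense of Abhyankar, and $g_{\ba}$ is obtained from $f_{\ba}$ by taking Ore's adjoint of the associated additive polynomial. We make no claim of novelty for these constructions. The point of Theorem \ref{t:main} is that they and their twists by $r$ are the only examples.
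\item[{\rm (b)}] For instance, if $1 \leqs c<m$ and $(c,m)=1$, then taking $S = \{c,m\}$ and $r=[m-c]$ gives the polynomial $X^{[c]}(X+1)^{[m]-[c]}$.
\item[{\rm (c)}] Theorem \ref{t:main} implies that no linear group of characteristic other than $p$ arises in these degrees. This is in line with a conjecture of Guralnick \cite{Gu} on covers of bounded genus.
\item[{\rm (d)}] A sequel on the remaining actions of $\PSL_2(q)$ is announced in \cite{GZ}. It would overlap with the case $m=2$ of part (iii).
\item[{\rm (e)}] We do not treat the characteristics $2$ and $3$, the degrees $n \leqs 31$, or the degrees divisible by $p$.
\end{itemize}
\end{remk}

As an application, we answer the question of Davenport, Lewis and Schinzel for these polynomials.

\begin{theorem}\label{t:main3}
Suppose $p \geqs 5$ and let $f,g \in k[X]$ be indecomposable of degrees prime to $p$, with $\deg f>31$. Then $f(X)-g(Y)$ is reducible if and only if one of the following holds, where $\lambda, \lambda'$ and $\mu$ have degree $1$:
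\begin{itemize}
\item[{\rm (i)}] $g = f \circ \lambda$.
\item[{\rm (ii)}] $\{f,g\} = \{\mu \circ f_{\ba,r} \circ \lambda,\; \mu \circ g_{\ba,r} \circ \lambda'\}$ for an admissible pair $(\ba,r)$.
\end{itemize}
\end{theorem}

Our interest in the problem comes from the work of Burness and Li \cite{BL} on solvable factors of classical groups. They study a solvable subgroup of a parabolic subgroup through the action of a Singer cycle on its unipotent part. An irreducible summand is then either present in full or absent, and the groups $W{:}C$, with $C$ transitive on the nontrivial elements of $W$, are handled by counting orbits. In our setting the solvable factor at infinity is just a Singer cycle, and a similar structure appears in the inertia group at a \emph{finite} branch point. The Riemann--Hurwitz formula becomes a formula for its number of orbits, and on an orbit of Swan conductor $1$ it involves a group $W{:}C$ of this type. We combine this with an inequality for the degree of a vector bundle attached to a representation in characteristic $p$, which is a variant of Pink's Euler--Poincar\'e formula \cite{Pi}. The classification of finite simple groups enters only through \cite{Fe,Jo,Mu95}.

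If a group $J$ acts on a finite set $\Delta$, then $\orb(J,\Delta)$ denotes the number of orbits. Groups act on the left, and $A{:}B$ denotes a split extension. For a vector space $V$, we write $V^*$ for the dual space and $\PP(V)$ for the set of $1$-dimensional subspaces, which we call points. The fractional part of a rational number $\beta$ is $\{\beta\}$. We assume $p \geqs 5$ for the rest of the paper.

Most of the paper is taken up by Section \ref{s:main1}, where we prove Theorem \ref{t:main}. After a reduction to linear groups, the cases of cross characteristic and defining characteristic are handled in separate subsections. Theorems \ref{t:main2} and \ref{t:main3} are proved in Sections \ref{s:main2} and \ref{s:main3}.

\section{Proof of Theorem \ref{t:main}}\label{s:main1}

\subsection{Orbits and conductors}\label{ss:orb}

We refer to \cite[Chapters IV--VI]{Se} for ramification theory. Let $I$ be the Galois group of a finite Galois extension of $k((t))$. Then $I = P{:}C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. For $u>0$, let $I^u \leqs P$ be the ramification group in the upper numbering, which is compatible with quotients. If $P \ne 1$, then we write $\s$ for the largest $u$ with $I^u \ne 1$. If $P \leqs H \leqs I$ and $|I:H|=r$, then $H^{ru} = I^u$. By the Hasse--Arf theorem, the jumps in the filtration are integers when $I$ is abelian.

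For a finite $I$-set $\Delta$, define
\[
\sw(\Delta) = \int_0^{\infty}\big(|\Delta| - \orb(I^u,\Delta)\big)\,du, \qquad \e(\Delta) = \sw(\Delta) - \orb(I,\Delta).
\]
Thus $\sw(\Delta)$ is the Swan conductor of the permutation representation, and $\e(\Delta)$ is the sum of $\sw(O)-1$ over the orbits $O$. The Swan conductor of a complex representation is a non-negative integer, and it is zero if and only if $P$ acts trivially. An orbit or a module is \emph{tame} if $P$ acts trivially on it, and \emph{wild} otherwise. If $P \ne 1$, then
\begin{equation}\label{e:top}
\e(\Delta) \geqs \s\big(|\Delta| - \orb(I^{\s},\Delta)\big) - \orb(I^{\s},\Delta).
\end{equation}

The field extension corresponding to an orbit $O$ has different exponent $|O|+\e(O)$. Suppose $\Delta \to O$ is an equivariant map, and let $\Phi$ be the fibre over a point with stabilizer $H$. Transitivity of the different gives
\begin{equation}\label{e:tower}
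\e(\Delta) = |\Phi|\sw(O) + \e_H(\Phi),
\end{equation}
where $\e_H$ is computed with the ramification filtration of $H$.

\begin{lem}\label{l:swan}
Let $O$ be a wild orbit, let $x \in O$ and let $W$ be the group induced by $P$ on $Px$.
\begin{itemize}
\item[{\rm (i)}] If $W$ is elementary abelian, then $\sw(O) \geqs \orb(I_x,W)-1$, where $I_x$ acts by conjugation.
\item[{\rm (ii)}] If $\sw(O)=1$, then $W$ is elementary abelian and regular, and $I_x$ induces a Singer cycle on $W$. In particular, some element of $I_x$ acts on $W$ as $w \mapsto w^2$.
\end{itemize}
\end{lem}

\begin{proof}
By applying \eqref{e:tower} to the map from $O$ to its set of $P$-orbits, we may assume that $O = Px$. Each nontrivial irreducible constituent of the permutation character then contributes at least $1$ to $\sw(O)$. In (i), the number of these constituents is $\orb(I_x,W)-1$. In (ii) there is only one, so $I$ induces a solvable $2$-transitive group on $O$. The nontrivial normal $p$-subgroup $W$ must be its socle, and the cyclic group $I_x/P_x$ is transitive on $W \setminus \{1\}$.
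\end{proof}

Now suppose $I \leqs \PGL(V)$, where $V$ is a vector space over any finite field $\F_q$, and let $\hat{I}$ be the preimage of $I$ in $\GL(V)$. For a section $M$ of the $\hat{I}$-module $V$, set $\e(M) = \e(\PP(M))$. We identify the orbits of $I$ on $\PP(M)$ with those of $\hat{I}$ on $M \setminus \{0\}$. We write $\sw(v)$ for the Swan conductor of the orbit of the point $\langle v \rangle$, noting that $\hat{I}_v$ maps isomorphically onto the stabilizer of this point.

Every subgroup of $\GL(M)$ has the same number of orbits on points as on hyperplanes, so
\begin{equation}\label{e:dual}
\e(M^*) = \e(M) \geqs -\frac{|M|-1}{q-1}.
\end{equation}
Let $U$ be a submodule of $M$. The fibre of $\PP(M) \setminus \PP(U) \to \PP(M/U)$ over the point spanned by $\bar{v} = v+U$ is the affine space $v+U$. Hence \eqref{e:tower} gives
\begin{equation}\label{e:count}
\e(M) = \e(U) + \sum_{\bar{v}}\eta(\bar{v}), \qquad \eta(\bar{v}) \geqs |U|\sw(\bar{v}) - \orb(\hat{I}_{\bar{v}},v+U).
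\end{equation}
Here the sum is over representatives of the orbits on $\PP(M/U)$, and $\eta(\bar{v})$ is the value of $\e$ on the preimage of the orbit. The inequality is an equality if the Sylow $p$-subgroup of the stabilizer in $I$ acts trivially on the fibre. In particular,
\begin{equation}\label{e:quot}
\e(M) \geqs \e(U) + |U|\,\e(M/U).
\end{equation}

\begin{lem}\label{l:section}
If $\e(V) \leqs 0$, then $\e(M) \leqs 0$ for every section $M$ of $V$.
\end{lem}

\begin{proof}
By \eqref{e:dual} and \eqref{e:quot}, the inequality $\e(V/U) \geqs 1$ implies $\e(V) \geqs 1$. This deals with quotients, and submodules follow by duality.
\end{proof}

\subsection{A reduction}\label{ss:red}

Let $f$ be a polynomial of degree $n$ prime to $p$, with monodromy group $G$ acting on the set $\Omega$ of roots. An inertia group at infinity is generated by an $n$-cycle. The Riemann--Hurwitz formula therefore reads
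\begin{equation}\label{e:rh}
\sum_{b}\big(n+\e_b(\Omega)\big) = n-1,
\end{equation}
where $b$ runs over the finite branch points and $\e_b$ refers to an inertia group at $b$. We say that $f$ is \emph{tame} if each inertia group has order prime to $p$.

\begin{lem}\label{l:affine}
If $n$ is a prime and $G \leqs \AGL_1(n)$, then $f$ is tame.
\end{lem}

\begin{proof}
Suppose $I=P{:}C$ is an inertia group with $P \ne 1$. Since $P$ has a unique fixed point, $I$ lies in a point stabilizer. Thus $I$ is cyclic and $\s \geqs 1$. Now \eqref{e:top} gives $n+\e(\Omega) \geqs 2(n-\orb(I^{\s},\Omega)) \geqs 8(n-1)/5$, contrary to \eqref{e:rh}.
\end{proof}

\begin{lem}\label{l:fix}
Let $1 \ne g \in {\rm P\Gamma L}_m(q)$, acting on $n = [m]>31$ points, where $q$ is any prime power. Then $g$ has at most $n/2$ fixed points. If $g$ has order $p$, then it has at most $n/5$ fixed points, and at most $n/6$ if $p$ does not divide $q$.
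\end{lem}

\begin{proof}
We may assume that $g$ has prime order $l$. If $g \notin \PGL_m(q)$, then $g$ is conjugate to a field automorphism by Lang's theorem. It then fixes $(q_0^m-1)/(q_0-1)$ points, where $q = q_0^l$. This number is less than $2n/q_0^{(l-1)(m-1)}$, which gives the required bounds unless $l=m=2$ and $q_0 \leqs 3$. In that case $n \leqs 10$.

Now let $g \in \PGL_m(q)$. Then $g$ fixes at most $[m-1]<n/2$ points if $q=2$, and at most $[m-1]+1 < n(1/q+1/32)$ points in general. Suppose $l=p$. If $p$ divides $q-1$, then $q \geqs 8$ and this bound is less than $n/6$. Otherwise $g$ lifts to an element of order $p$ with no eigenvalue in $\F_q \setminus \{1\}$. If its fixed space has codimension $c$, then $g$ fixes fewer than $n/q^c$ points. Here $q \geqs 5$ if $p$ divides $q$. If not, then $p$ divides $q^c-1$ and thus $q^c \geqs 6$.
\end{proof}

\begin{prop}\label{p:red}
Let $f$ be as in Theorem \ref{t:main}, and assume that neither {\rm (i)} nor {\rm (ii)} holds. Then $G = \PGL(V)$ and $\Omega = \PP(V)$, where $V = \F_q^m$ for some prime power $q$, and an inertia group at infinity is a Singer cycle. Moreover, $f$ has a unique finite branch point, and an inertia group $I = P{:}C$ at this point satisfies $P \ne 1$ and $\e(V)=-1$.
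\end{prop}

\begin{proof}
The group $G$ is primitive, it contains an $n$-cycle, and it does not contain $A_n$. Since $n>31$, the main results of \cite{Jo} leave two possibilities. Either $n$ is a prime and $G \leqs \AGL_1(n)$, or $\PGL_m(q) \leqs G \leqs {\rm P\Gamma L}_m(q)$ with $n=[m]$ and each $n$-cycle generates a Singer cycle in $\PGL_m(q)$.

Suppose $f$ is tame. By Grothendieck's description of the tame fundamental group \cite[XIII]{SGA} and Riemann's existence theorem, $G$ is the monodromy group of a complex polynomial. Hence $G$ is cyclic or dihedral of prime degree by \cite{Fe,Mu95}. But then $f$ is equivalent to $X^n$ or $D_n$ (see \cite[Appendix]{Mu97}), which we have excluded. So some finite branch point has inertia group $I=P{:}C$ with $P \ne 1$, and Lemma \ref{l:affine} shows that $\PGL_m(q) \leqs G$.

The contribution of this point to \eqref{e:rh} is at least the number of points moved by $P$, which is at least $4n/5$ by Lemma \ref{l:fix}. By the same lemma, a second finite branch point would contribute at least $n/4$. So there is no such point, and $\e(\Omega)=-1$.

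Finally, $G/\PGL_m(q)$ is the group of a cyclic cover of the projective line with at most one branch point, so it is a $p$-group and a quotient of $I$. If it is nontrivial, then $\s \geqs 1$ by the Hasse--Arf theorem. But Lemma \ref{l:fix} gives $\orb(I^{\s},\Omega) \leqs 9n/25$, and then $\e(\Omega)>0$ by \eqref{e:top}. Therefore $G = \PGL_m(q)$.
\end{proof}

For the remainder of Section \ref{s:main1} we adopt the notation of Proposition \ref{p:red}, and we take the finite branch point to be $0$.

\subsection{Cross characteristic}\label{ss:cross}

\begin{prop}\label{p:cross}
The integer $q$ is a power of $p$.
\end{prop}

\begin{proof}
Suppose not. Then $\orb(I^{\s},\Omega) \leqs n/3$ by Lemma \ref{l:fix}, so \eqref{e:top} gives $\s<1/2$.

Let $\hat{P}$ be the preimage of $P$ in $\GL(V)$, and note that $V$ is a semisimple $\hat{P}$-module. If $\hat{P}$ acts by scalars on each composition factor of the $\hat{I}$-module $V$, then $\hat{P}$ is central in $\hat{I}$. In this case $I$ is abelian and $\s \geqs 1$, which is false. So there is a composition factor $M$ such that $P$ acts nontrivially on $\PP(M)$, and $\e(M) \leqs 0$ by Lemma \ref{l:section}. We replace $I$ by its image in $\PGL(M)$, which does not increase $\s$.

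\medskip

\noindent \textbf{Claim.} \emph{$P$ has no fixed points on $\PP(M)$.}

\medskip

Suppose otherwise. Then $M = M_1 \oplus \cdots \oplus M_r$, where the $M_i$ are the eigenspaces of $\hat{P}$ and $C$ permutes them transitively. Since $P \ne 1$, the prime $p$ divides $q-1$ and thus $b = |M_1| \geqs q \geqs 8$. Let $H$ be the kernel of the action of $I$ on the set of $M_i$. It has index $r$ and it centralizes $P$, so it is abelian. Hence the jumps of $I$ lie in $\frac{1}{r}\Z$. It follows that $r \geqs 3$ and
\[
\sw(\PP(M)) \geqs \frac{N-N_0}{r},
\]
where $N = |\PP(M)|>b^{r-1}$ and $N_0 = \orb(P,\PP(M))$. The proportion of points fixed by $P$ is less than $r/b^{r-1} \leqs 3/64$, so $N_0<N/4$.

Let $l$ be the smallest prime divisor of $r$. An element of $I \setminus H$ permutes the $M_i$ in cycles of length at least $l$. Each eigenspace of a lift therefore has order at most $b^{r/l}$, and so the element fixes fewer than $b^{r/l}$ points. The orbit counting lemma gives $\orb(I,\PP(M)) < N_0/r + b^{r/l}$, whence
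\[
\e(M) > \frac{b^{r-1}}{2r} - b^{r/l}.
\]
The right hand side is non-negative for $r \geqs 3$ and $b \geqs 8$. This contradiction proves the claim.

\medskip

Since $\e(M) \leqs 0$, every orbit on $\PP(M)$ now has Swan conductor $1$. Let $M_0$ be an irreducible $\hat{P}$-submodule of $M$. If $x \in \PP(M_0)$ then $Px$ spans $M_0$, so $I_x$ stabilizes $M_0$. We replace $I$ by the group that the stabilizer of $M_0$ induces on $\PP(M_0)$. The conclusion of Lemma \ref{l:swan}(ii) then holds at each point of $\PP(M_0)$. In particular, $P$ is elementary abelian.

Choose $x = \langle v \rangle \in \PP(M_0)$ with $|P_x|$ minimal, and suppose $P_x \ne 1$. The preimage of $P_x$ is a non-scalar normal subgroup of $\hat{P}$ with eigenvector $v$, so some $g \in \hat{P}$ moves $v$ into a different eigenspace. An element of $P$ fixing $\langle v+gv \rangle$ preserves the pair $\{x,gx\}$. It has odd order, so it lies in $P_x$. But $P_x$ does not fix $\langle v+gv \rangle$, which contradicts the choice of $x$. Hence $P_x=1$, and some element of $I$ acts on $P$ as $w \mapsto w^2$. This element preserves the commutator pairing $P \times P \to \F_q^{\times}$, so the pairing is trivial since $p \geqs 5$.

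Thus $\hat{P}$ is abelian and irreducible. We may identify $M_0$ with a field $\F_{q^e}$ generated by $\hat{P}$, so that $|P|=p$ and $\hat{I} \leqs \F_{q^e}^{\times}{:}e$. As $C$ induces the full automorphism group of $P$, we see that $q$ is a primitive root modulo $p$ and $e=p-1$. A generator of $C$ lifts to a map $h: v \mapsto av^{q^j}$ with $(j,e)=1$. Since $h^e$ is a scalar, we have $|C|=p-1$. Every point stabilizer is therefore a conjugate of $C$, so each $P$-orbit contains a point fixed by $h$. The eigenspaces of $h$ are $1$-dimensional, so $h$ fixes at most $q-1$ points. We conclude that $q^{p-2} < [p-1] \leqs p(q-1)$, which is false for $p \geqs 5$.
\end{proof}

\subsection{A degree inequality}\label{ss:deg}

From now on $q \geqs 5$ is a power of $p$, and we view $\F_q$ as a subfield of $k$. Let $\pi$ be the \'etale fundamental group of $\PP^1 \setminus \{0,\infty\}$. It has cohomological dimension at most $1$ (see \cite[Proposition 1]{Se90}), so the surjection $\pi \to G$ lifts to a representation $\pi \to \GL(V)$. Its image has derived subgroup $\SL(V)$.

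Let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$, and fix compatible elements $t^{\beta}$ for $\beta \in \Z_{(p)}$. The character $\theta_{\beta}(g) = g(t^{\beta})/t^{\beta}$ of $\pi$ depends only on $\beta$ modulo $\Z$. Let $\Gamma$ be the absolute Galois group of $k((t))$, and normalize the valuation so that $t$ has valuation $1$. Every continuous character $\Gamma \to k^{\times}$ is the restriction of some $\theta_{\beta}$.

Let $F$ be a finite subfield of $k$ and let $M$ be a continuous $F\Gamma$-module of dimension $d$. If $M$ is tame, then the space of $F$-linear maps $M \to k$ has a basis $\xi_1, \ldots, \xi_d$ with $\xi_i(gv) = \theta_{\beta_i}(g)\xi_i(v)$. We call the $\beta_i$ the \emph{exponents} of $M$. In general, the exponents of $M$ are those of its composition factors, which are tame. The exponents of $M^*$ are the $-\beta_i$. Exponents at infinity are defined in the same way, using the same characters $\theta_{\beta}$.

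For $\kappa \in \Z_{(p)}$, consider the $F$-linear maps $\phi$ from $M$ to a separable closure of $k((t))$ such that
\begin{equation}\label{e:equi}
g(\phi(v)) = \theta_{\kappa}(g)\phi(gv) \quad \mbox{for all $g$ and $v$.}
\end{equation}
By Hilbert's Theorem 90, those with integral values form a free $k[[t]]$-module of rank $d$, and $\det(\phi_i(v_j)) \ne 0$ for bases $(\phi_i)$ and $(v_j)$. Let $\delta_{\kappa}(M)$ be the valuation of this determinant. It is additive on direct sums. If $M$ is tame, then the maps $t^{\{\beta_i+\kappa\}}\xi_i$ form a basis, so
\begin{equation}\label{e:tame}
\delta_{\kappa}(M) = \sum_{i}\{\beta_i+\kappa\}.
\end{equation}

\begin{lem}\label{l:local}
Let $M$ be wild, with largest jump $\s$. Suppose that $D$ and $M/D$ are tame for some submodule $D$, and let $\beta_1, \ldots, \beta_c$ be the exponents of $D$. If $\rho_i \equiv \beta_i+\kappa \pmod{\Z}$ and $\rho_i \geqs \s/p$ for each $i$, then
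\[
\delta_{\kappa}(M) \leqs \delta_{\kappa}(M/D) + \rho_1 + \cdots + \rho_c.
\]
\end{lem}

\begin{proof}
It suffices to extend each map $t^{\rho_i}\xi_i$ on $D$ to an integral solution of \eqref{e:equi} on $M$. Indeed, these extensions and a basis of solutions for $M/D$ give a block triangular matrix whose determinant has the stated valuation.

Let $z$ run over a basis of a complement to the subspace $D$. The map $g \mapsto \xi_i(gz-z)$ is a homomorphism $P \to k$, so it is a $k$-linear combination of homomorphisms $P \to \F_p$. By Artin--Schreier theory, each of these has the form $g \mapsto g(w)-w$, where $w^p-w$ lies in a tame extension and has valuation at least $-\s$. So there is an element $w_z$ of valuation at least $-\s/p$ with $g(w_z)-w_z = \xi_i(gz-z)$ for all $g \in P$. Sending $z$ to $t^{\rho_i}w_z$ defines an integral extension that satisfies \eqref{e:equi} for $g$ in the wild inertia subgroup of $\Gamma$. The quotient of $\Gamma$ by this subgroup has order prime to $p$, so averaging gives the required solution.
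\end{proof}

Now let $M$ be an $F\pi$-module of dimension $d$, which is tame at infinity with exponents $\alpha_1, \ldots, \alpha_d$ there. The solutions of \eqref{e:equi} with values in a separable closure of $k(t)$ form a $d$-dimensional space over $k(t)$. Those whose values are regular over a given open subset of $\PP^1$ are the sections of a vector bundle $E_{\kappa}$ of rank $d$. A local basis at infinity is given by the maps $t^{-\{-\alpha_i-\kappa\}}\xi_i$, where the $\xi_i$ now refer to the inertia group at infinity. We continue to write $\delta_{\kappa}(M)$ for the invariant at $0$.

\begin{lem}\label{l:global}
Suppose that no nonzero $F$-linear map $M \to k$ is invariant under the derived subgroup of $\pi$. Then
\[
-\deg E_{\kappa} = \delta_{\kappa}(M) + \sum_{i=1}^{d}\{-\alpha_i-\kappa\} \geqs d.
\]
\end{lem}

\begin{proof}
For a basis $(\phi_i)$ of rational sections, some power of $\det(\phi_i(v_j))$ lies in $k(t)^{\times}$, so its valuations sum to zero. For a local basis, the valuation of the determinant is $\delta_{\kappa}(M)$ at $0$ and $\sum_i\{-\alpha_i-\kappa\}$ at infinity. It is zero at the remaining points, where $M$ is unramified. This gives the equality.

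The values of a global section have no poles, so they are constants. By \eqref{e:equi}, the section is then invariant under the derived subgroup of $\pi$, so it is zero. The Riemann--Roch theorem now yields $\deg E_{\kappa}+d \leqs 0$.
\end{proof}

The hypothesis of the lemma holds for $V$ and $V^*$, with $F = \F_p$ or $F=\F_q$.

\subsection{Defining characteristic}\label{ss:def}

We now come to the main step, which is to determine the orbits of the inertia group $I$. We identify $P$ with the Sylow $p$-subgroup of $\hat{I}$. Then $\hat{I} = P{:}A$, where the preimage $A$ of $C$ is an abelian group of order prime to $p$. We will use the following consequence of the orbit counting lemma: a nontrivial group of affine transformations of an $\F_p$-space $U$ has at most $3|U|/5$ orbits.

\begin{prop}\label{p:inertia}
After replacing $V$ by $V^*$ if necessary, the following hold, where $D = [V,P]$ and $Q = |D|$:
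\begin{itemize}
\item[{\rm (i)}] $D = C_V(P)$, and $A$ is transitive on $D \setminus \{0\}$.
\item[{\rm (ii)}] $Pv = v+D$ for all $v \in V \setminus D$.
\item[{\rm (iii)}] $C$ induces a semiregular group on $\PP(V/D)$, of order $r$ say.
\item[{\rm (iv)}] $\s = 1/(r(Q-1))$, and $I^{\s}$ has the same orbits on $V$ as $P$.
\end{itemize}
\end{prop}

\begin{proof}
We proceed by means of four claims. Set $V_0 = C_V(P)$.

\medskip

\noindent \textbf{Claim 1.} \emph{We have $D \leqs V_0$.}

\medskip

Apply \eqref{e:count} to the submodule $V_0$. Every orbit outside $\PP(V_0)$ is wild, so each $\eta(\bar{v})$ is non-negative. Their sum is $-1-\e(V_0)<|V_0|/4$ by \eqref{e:dual}.

If the claim is false, then there is a vector $v$ with $[v,P,P] \leqs V_0$ and $[v,P] \not\leqs V_0$. Here $\sw(\bar{v}) \geqs 1$. The bound $\eta(\bar{v})<|V_0|/4$ implies that $\sw(\bar{v})=1$ and that $\hat{I}_{\bar{v}}$ acts trivially on $v+V_0$. Thus $\hat{I}_v = \hat{I}_{\bar{v}}$ acts trivially on $V_0$, and $\sw(v)=1$. By Lemma \ref{l:swan}(ii), $P$ acts on the span of $Pv$ through an elementary abelian group $W$. The map
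\[
W \times W \to V_0, \quad (g,h) \mapsto (g-1)(h-1)v
\]
is nonzero, biadditive and $\hat{I}_v$-invariant. But an element acting as $w \mapsto w^2$ multiplies it by $4$, which is absurd.

\medskip

Choose $A$-invariant decompositions $V = V_0 \oplus Z$ and $V_0 = D \oplus U$, and set $V_1 = D \oplus Z$. Then $V = V_1 \oplus U$ as an $\hat{I}$-module, where $U$ is tame and $C_{V_1}(P) = [V_1,P] = D$. Passing to $V^*$ replaces $(D,Z)$ by $(Z^*,D^*)$, so we may assume that
\begin{equation}\label{e:T}
T := \orb(A,\PP(D)) \leqs \orb(A,\PP(Z)).
\end{equation}

For $0 \ne z \in Z$, let $W_z = \{gz-z \,:\, g \in P\}$, which is a nonzero $A_z$-invariant subgroup of $D$. The $P$-orbits on $z+D$ are cosets of $W_z$, and they are isomorphic as $P$-sets. So \eqref{e:count}, applied to $D \leqs V_1$, gives
\begin{equation}\label{e:eta}
\sum_{z}\eta(z) = \e(V_1)+T, \qquad \eta(z) = \sw(z)\,|D:W_z| - \orb(A_z,D/W_z) \geqs 0,
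\end{equation}
where the sum is over the orbits on $\PP(Z)$. Moreover, Lemma \ref{l:swan}(i) gives
\begin{equation}\label{e:swz}
\sw(z) \geqs \orb(A_z,W_z)-1.
\end{equation}
We record two consequences.
\begin{itemize}
\item[(a)] Suppose $\eta(z)=0$. Then $\sw(z)=1$, and $A_z$ is transitive on $W_z \setminus \{0\}$ and trivial on $D/W_z$. Hence $W_z = [D,A_z]$, and $D = W_z \oplus C_D(A_z)$ is a decomposition into $A$-submodules.
\item[(b)] Suppose $\eta(z)=1$. The difference $|D:W_z| - \orb(A_z,D/W_z)$ is either $0$ or at least $2$, so $W_z=D$ and $\sw(z)=2$. Hence $A_z$ has at most two orbits on $D \setminus \{0\}$.
\end{itemize}
Finally, applying \eqref{e:count} to the direct summand $U$ of $V$ gives
\begin{equation}\label{e:U}
-1 = \e(U) + |U|\,\e(V_1) + \sum_{v}\big(|U| - \orb(\hat{I}_v,U)\big),
\end{equation}
where the sum is over the orbits on $\PP(V_1)$.

\medskip

\noindent \textbf{Claim 2.} \emph{We have $\e(V_1) \leqs -1$.}

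\medskip

If not, then $\e(V_1)=0$ by Lemma \ref{l:section}, and thus $U \ne 0$. The sum in \eqref{e:U} is then less than $|U|/4$, so $\hat{I}_v$ acts trivially on $U$ for every nonzero $v \in V_1$. By \eqref{e:T} and \eqref{e:eta}, there is a vector $z$ with $\eta(z) \leqs 1$. By (a) and (b), there is a nonzero $x \in D$ such that $A_z$ has at most two orbits on $Ax$, which means that $|A:A_xA_z| \leqs 2$. Since $A$ contains the $q-1 \geqs 4$ scalars, $A_xA_z$ contains a nontrivial scalar. But $A_xA_z$ acts trivially on $U$, a contradiction.

\medskip

\noindent \textbf{Claim 3.} \emph{We have $\e(V_1)=-1$, and {\rm (i)--(iv)} hold for $V_1$.}

\medskip

By Claim 2, \eqref{e:T} and \eqref{e:eta}, there is a vector $z$ with $\eta(z)=0$. Write $D = W_z \oplus D'$ as in (a), and suppose $D' \ne 0$. Then
\[
T = 2\orb(A,D')-1 \leqs 1+\frac{|D'|-1}{2}<|D'|.
\]
Since $D = [Z,P]$, the vectors $y \in Z$ with $[y,P] \leqs W_z$ form a proper $A$-submodule containing $z$. Take a nonzero vector $y$ in an $A$-invariant complement, and set $z' = z+y$. Then $A_{z'} \leqs A_z$. Also $W_{z'}$ has nonzero image in $D/W_z$, on which $A_{z'}$ acts trivially. So $s = \sw(z') \geqs p-1 \geqs 4$ by \eqref{e:swz}. Since $W_{z'}$ has an $A_{z'}$-invariant complement in $D$, we also have
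\[
2|D'| = \orb(A_z,D) \leqs \orb(A_{z'},D) \leqs |D:W_{z'}|\orb(A_{z'},W_{z'}) \leqs (s+1)|D:W_{z'}|.
\]
Therefore
\[
\eta(z') \geqs (s-1)|D:W_{z'}| \geqs \frac{s-1}{s+1}\cdot 2|D'| > |D'| > T,
\]
which contradicts \eqref{e:eta}.

Thus $D = W_z$ and $T=1$. Now \eqref{e:eta} shows that $\e(V_1)=-1$ and that $\eta(z)=0$ for every nonzero $z \in Z$. As $D$ is irreducible, (a) gives $W_z=D$ for all such $z$. This proves (i) and (ii) for $V_1$.

Let $r_z$ be the length of the $C$-orbit of $\langle z \rangle$. Since $A_z$ is transitive on $D \setminus \{0\}$, each group $I^u$ is either transitive or trivial on $z+D$. If $u_z$ is the largest $u$ for which it is transitive, then
\[
1 = \sw(z) = u_zr_z(Q-1).
\]
Let $r$ be the minimum of the $r_z$, so that $\s = 1/(r(Q-1))$. Then $r_z=r$ if and only if $z$ lies outside the proper $A$-submodule $C_Z(I^{\s})$. Suppose this submodule contains a nonzero vector $y$, and let $z$ be a nonzero vector in an $A$-invariant complement. Then $A_{y+z} \leqs A_y$, so $r = r_{y+z} \geqs r_y>r$. Hence $C_Z(I^{\s})=0$, and (iii) and (iv) follow.

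\medskip

\noindent \textbf{Claim 4.} \emph{We have $U=0$.}

\medskip

Let $A_0$ be the kernel of the action of $A$ on $V_1$. If $0 \ne z \in Z$, then $A_z$ acts trivially on $Z$ by (iii), and it induces a regular group on $D \setminus \{0\}$. Hence $A$ induces a group of order $r(Q-1) = 1/\s$ on $\PP(V_1)$.

Suppose $U$ has an irreducible submodule $U_1$, and let $j$ be the order of the group induced by $A_0$ on $U_1$. This group is semiregular on $U_1 \setminus \{0\}$. If $j \geqs 6$, then $|U_1| \geqs 7$ and
\[
\orb(A_0,U) \leqs |U:U_1|\left(1+\frac{|U_1|-1}{6}\right) \leqs \frac{2}{7}|U|.
\]
There are at least two orbits on $\PP(V_1)$, so the sum in \eqref{e:U} is then at least $10|U|/7$. But $\e(V_1)=-1$, so this sum equals $|U|-1-\e(U)<5|U|/4$. We conclude that $j \leqs 5 \leqs p$.

To finish, we use Section \ref{ss:deg} with $F = \F_q$. Let $-\kappa$ be an exponent of $U_1$ and let $\beta$ be an exponent of $V_1$. Since $A$ induces a group of order $j/\s$ on $\PP(V_1 \oplus U_1)$, the number $\beta+\kappa$ is an integer multiple of $\s/j$. So $\{\beta+\kappa\}$ and $\{-\beta-\kappa\}$ are either both zero, or both at least $\s/p$. Apply Lemma \ref{l:local} to $(V_1,\kappa)$ and $(V_1^*,-\kappa)$, choosing each $\rho_i$ in the interval $(0,1]$. By \eqref{e:tame}, each exponent $\beta$ contributes exactly $1$ to the sum of the two bounds, so
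\[
\delta_{\kappa}(V_1) + \delta_{-\kappa}(V_1^*) \leqs \dim V_1.
\]
By \eqref{e:tame} and the choice of $\kappa$, we also have $\delta_{\kappa}(U) + \delta_{-\kappa}(U^*) < \dim U$. Hence $\delta_{\kappa}(V) + \delta_{-\kappa}(V^*) < m$. On the other hand, adding the inequalities of Lemma \ref{l:global} for $(V,\kappa)$ and $(V^*,-\kappa)$ gives
\[
\delta_{\kappa}(V) + \delta_{-\kappa}(V^*) \geqs 2m - \sum_{i=1}^m\big(\{-\alpha_i-\kappa\}+\{\alpha_i+\kappa\}\big) \geqs m.
\]
This contradiction proves Claim 4, and the proposition follows.
\end{proof}

\subsection{The polynomials}\label{ss:poly}

It remains to recover $f$ from its inertia group. We start with two elementary lemmas.

\begin{lem}\label{l:gap}
Let $h \in k[X]$ have degree $N$ prime to $p$, and suppose that every other term of $h$ has degree at most $N/2$. If $h = h_1 \circ h_2$ with $\deg h_1 \geqs 2$, then $h_2 = aX^{e}+b$ for some $a$, $b$ and $e$.
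\end{lem}

\begin{proof}
We may assume that $h$ and $h_2$ are monic and $h_2(0)=0$. Let $e = \deg h_2 \leqs N/2$. Both $h - h_2^{N/e}$ and $h-X^N$ have degree at most $N-e$. If $h_2-X^e$ had degree $j>0$, then $h_2^{N/e}-X^N$ would have degree $N-e+j$, which is impossible.
\end{proof}

The pairing in the next proof is due to Elkies and Poonen (see \cite{Po}).

\begin{lem}\label{l:pair}
Let $(\ba,r)$ be admissible. Then $f_{\ba,r}-t$ and $g_{\ba,r}-t$ have the same splitting field over $k(t)$. Its Galois group is a subgroup of $\PGL_m(q)$, which does not depend on $r$, and it acts on the two sets of roots as on points and hyperplanes, respectively.
\end{lem}

\begin{proof}
Let $s^r=t$, and let $M$ and $M'$ be the sets of solutions of the separable equations
\[
\sum_{i=1}^m(a_ix)^{q^i} = sx, \qquad \sum_{i=1}^m a_iu^{q^{m-i}} = su^{q^m}.
\]
These are $m$-dimensional spaces over $\F_q$. The roots of $f_{\ba}-s$ are the elements $x^{q-1}$ with $0 \ne x \in M$, and those of $g_{\ba}-s$ are the elements $u^{1-q}$ with $0 \ne u \in M'$. Set
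\[
B(x,u) = \sum_{i=1}^{m}\sum_{j=0}^{i-1}\big(a_ixu^{q^{m-i}}\big)^{q^j}.
\]
On $M \times M'$ we have $B^q-B = sxu^{q^m} - xsu^{q^m}=0$, so $B$ is a Galois-invariant bilinear map to $\F_q$. It is nondegenerate, because $B(X,u)$ has degree $q^{m-1}$ when $u \ne 0$. Thus $M' \cong M^*$. It follows that $f_{\ba}-s$ and $g_{\ba}-s$ have the same splitting field $L$ over $k(s)$, with the stated actions.

Let $L'$ be the splitting field of $f_{\ba,r}-t$ over $k(t)$. Since $\gcd(S)=1$, the integer $r$ is prime to $p[m]$. If $f_{\ba}(y)=s$, then $y^{[m]} \in k(s,y^r)$ and thus $y \in k(s,y^r)$. Hence $y \mapsto y^r$ is a bijection onto the roots of $f_{\ba,r}-t$, and $L = L'(s)$. An inertia group at infinity in $L/k(t)$ is cyclic of order $r[m]$, and its subgroup $R$ of order $r$ acts trivially on $L'$. Since $[L:L'] \leqs r$, we see that $L'$ is the fixed field of $R$, and restriction identifies ${\rm Gal}(L/k(s))$ with ${\rm Gal}(L'/k(t))$. The same argument applies to $g_{\ba,r}$, with the same group $R$.
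\end{proof}

\begin{prop}\label{p:final}
If $V$ satisfies {\rm (i)--(iv)} of Proposition \ref{p:inertia}, then $f$ is equivalent to $f_{\ba,r}$ for an admissible pair $(\ba,r)$.
\end{prop}

\begin{proof}
Write $Q=q^c$. The orbits of $I$ correspond to the roots of $f$, so we may assume that $f = X^{[c]}h(X)^{Qr}$, where $h$ is nonconstant and $h(0) \ne 0$. Since $f$ is indecomposable, $r$ is prime to $[c]$, and hence to $n$. Define
\[
f_1(X) = X^{[c]}h(X^r)^{Q},
\]
so that $f(X^r) = f_1(X)^r$ and $f_1$ is the pullback of $f$ along the $r$th power map.

We now work with $f_1$, and we use $t$ and $\pi$ for the new base. The image of $\pi$ in $\GL(V)$ still contains $\SL(V)$, so $f_1$ is indecomposable. The inertia group at infinity still induces a Singer cycle on $\PP(V)$. At $0$, the group $P$ is unchanged, we have $\s = 1/(Q-1)$, and $\Gamma$ acts on $V/D$ by scalars. After twisting $V$ by a suitable $\theta_{\beta}$ of order dividing $q-1$, we may assume that $\Gamma$ acts trivially on $V/D$. Take $F = \F_p$ and write $|V| = p^d$ and $Q=p^e$.

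\medskip

\noindent \textbf{Claim.} \emph{The exponents of $D$ are $\s, p\s, \ldots, p^{e-1}\s$.}

\medskip

Let $z \in V \setminus D$ be fixed by a complement $C_1$ to $P$ in the image of $\Gamma$. For a nonzero homomorphism $\xi:D \to \F_p$, the character $\chi_{\xi}(g) = \xi(gz-z)$ of $P$ is nontrivial on $I^{\s}$, by (ii) and (iv). It is therefore given by an Artin--Schreier equation
\[
w^p-w = \lambda(\xi)t^{-\s} + (\mbox{terms of larger valuation})
\]
over a tame extension, with $0 \ne \lambda(\xi) \in k$. Since $\s/p \notin \Z_{(p)}$, the coefficient $\lambda(\xi)$ depends only on $\xi$, and it is additive in $\xi$. For $a \in C_1$ we have $\chi_{\xi}(a^{-1}ga) = \chi_{a\xi}(g)$. So $a$ transforms an equation for $\chi_{\xi}$ into one for $\chi_{a\xi}$, and $\lambda(a\xi) = \theta_{-\s}(a)\lambda(\xi)$. Thus $-\s$ is an exponent of $D^*$, and $\s$ is an exponent of $D$. By taking $p$th powers of $\F_p$-linear maps, we see that each $p^i\s$ is an exponent. These numbers are distinct modulo $\Z$ for $0 \leqs i<e$, and the claim follows.

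\medskip

Lemma \ref{l:local} now gives $\delta_0(V) \leqs (1+p+\cdots+p^{e-1})\s = 1/(p-1)$. At infinity, we may identify $V$ with $\F_{p^d}$ so that the inertia group acts by multiplication. The exponents there are $\alpha_i = \{p^ib/(p^d-1)\}$ with $0 \leqs i<d$, for some integer $b$ with $0<b<p^d-1$. Their sum is $\nu/(p-1)$, where $\nu$ is the sum of the digits of $b$ in base $p$. By Lemma \ref{l:global},
\[
d \leqs -\deg E_0 \leqs \frac{1}{p-1} + d - \frac{\nu}{p-1}.
\]
Hence $\nu=1$ and $\deg E_0=-d$, and one of the $\alpha_i$ is equal to $\alpha = 1/(p^d-1)$.

Enlarge $E_0$ at infinity by replacing the corresponding basis element $t^{\alpha-1}\xi_i$ with $t^{\alpha}\xi_i$. The resulting bundle has rank $d$ and degree $1-d$, so it has a nonzero global section $\phi$. This is an additive equivariant map on $V$. Its values are integral over $k[t]$, with poles of order at most $\alpha$ at infinity. Since $\SL(V)$ is transitive on nonzero vectors, $\phi$ is injective and its nonzero values are nonconstant.

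The polynomial $\prod_{v \in V}(X-\phi(v))$ is additive, with coefficients in $k[t]$, and the coefficient of $X^{p^d-j}$ has degree at most $j\alpha$. So only the coefficient of $X$ involves $t$, and it has degree $1$. Thus for $v \ne 0$ we have $t = \Lambda(\phi(v))$, where
\[
\Lambda(X) = \sum_{i=0}^{d}c_iX^{p^i-1} \in k[X], \quad c_d \ne 0.
\]
Now $k(\phi(v))$ is the fixed field of the stabilizer of $v$, so it contains a root of $f_1-t$. Hence $\Lambda = f_1 \circ \psi$ for a polynomial $\psi$ of degree $q-1$, and Lemma \ref{l:gap} gives $\psi = aX^{q-1}+a'$. In particular, $\Lambda \in k[X^{q-1}]$. Since $q-1$ divides $p^i-1$ only if $p^i$ is a power of $q$, we deduce that
\[
f_1(aX+a') = b_0 + f_2(X), \qquad f_2(X) = \sum_{i=1}^{m}b_iX^{[i]}
\]
for some $b_i \in k$.

Here $Xf_2' = f_2$. So $f_2$ has no finite branch point other than $0$, and $0$ is its only root of multiplicity prime to $p$. As $0$ is a branch point of $f_1$, and a root of multiplicity $[c]$, it follows that $b_0=a'=0$. Therefore $f_1 = \sum_i a_i^{q^i}X^{[i]}$ for some $\ba \in k^m$ with $a_m \ne 0$. We have $\gcd(S)=1$, because $f_1$ is indecomposable and is not a monomial. The exponents of $f_1$ are congruent modulo $r$, so $r$ divides $[m]-[i] = q^i[m-i]$ for each $i \in S$. Since $r$ is prime to $p$, the pair $(\ba,r)$ is admissible, and $f = f_{\ba,r}$.
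\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that neither (i) nor (ii) holds, so Propositions \ref{p:red}, \ref{p:cross} and \ref{p:inertia} apply. If the conclusion of Proposition \ref{p:inertia} holds for $V$, then $f$ is equivalent to some $f_{\ba,r}$ by Proposition \ref{p:final}.

Suppose it holds for $V^*$. The cover defined by the action of $G$ on $\PP(V^*)$ is totally ramified at infinity, and it has genus $0$ since $\e(V^*)=-1$. So it is given by an indecomposable polynomial $f^*$, which is equivalent to some $f_{\ba,r}$ by Proposition \ref{p:final}. A root of $f-t$ generates the fixed field of the stabilizer of a hyperplane of $V^*$. By Lemma \ref{l:pair}, it follows that $f$ is equivalent to $g_{\ba,r}$.
\end{proof}

\section{Proof of Theorem \ref{t:main2}}\label{s:main2}

By Lemma \ref{l:pair}, it suffices to show that the monodromy group $G \leqs \PGL_m(q)$ of $f_{\ba}$ is equal to $\PGL_m(q)$. The integers $[i]$ with $i \in S$ have no common factor and $[m-1]<[m]/2$, so Lemma \ref{l:gap} implies that $f_{\ba}$ is indecomposable. Thus $G$ is primitive.

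The monodromy group $\hat{G} \leqs \GL_m(q)$ of $f_{\ba}(X^{q-1})$ maps onto $G$, and its inertia group at infinity is a Singer cycle of order $q^m-1$. By a theorem of Kantor \cite{Ka}, a subgroup of $\GL_m(q)$ containing a Singer cycle has a naturally embedded normal subgroup $\GL_{m/e}(q^e)$ for some divisor $e$ of $m$. If $1<e<m$, then the $1$-dimensional subspaces over $\F_{q^e}$ form a system of imprimitivity for $G$, which is impossible.

Suppose $e=m$. Then the primitive group $G$ has a cyclic regular normal subgroup, so $n=[m]$ is a prime and $G \leqs \AGL_1(n)$. By Lemma \ref{l:affine}, $f_{\ba}$ is tame. But if $c = \min S$, then $c<m$ and $f_{\ba} = X^{[c]}h^{q^c}$ for a nonconstant polynomial $h$ with $h(0) \ne 0$, a contradiction. Hence $e=1$ and $G = \PGL_m(q)$. \qed

\section{Polynomials with separated variables}\label{s:main3}

In this final section we prove Theorem \ref{t:main3}. The reduction to a common splitting field is due to Fried \cite{Fr73}.

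\begin{proof}[Proof of Theorem \ref{t:main3}]
Let $L_f$ and $L_g$ be the splitting fields of $f-t$ and $g-t$ over $k(t)$, and let $y$ be a root of $g-t$. Then $f(X)-g(Y)$ is reducible if and only if the stabilizer $H$ of $y$ in ${\rm Gal}(L_fL_g/k(t))$ is intransitive on the roots of $f-t$. This is clearly the case in (i). It also holds in (ii), by Lemma \ref{l:pair}, since the stabilizer of a hyperplane is intransitive on points.

Conversely, assume $f(X)-g(Y)$ is reducible. The normal subgroup ${\rm Gal}(L_fL_g/L_g)$ is contained in $H$, so it is intransitive on the roots of $f-t$. By primitivity it fixes each of them, whence $L_f \subseteq L_g$. By symmetry, $L_f = L_g$. Let $G$ be the Galois group of this field over $k(t)$. Both $\deg f$ and $\deg g$ are equal to the order $n$ of an inertia group at infinity, and $H$ is a core-free maximal subgroup of $G$ of index $n$.

We now apply Theorems \ref{t:main} and \ref{t:main2}. Suppose $G$ is alternating or symmetric, or is cyclic or dihedral of prime degree. Then every subgroup of index $n$ fixes a root $x$ of $f-t$, so $k(x)=k(y)$ and (i) holds.

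Otherwise $G = \PGL_m(q)$ with $q$ a power of $p$, and $f$ is equivalent to $f_{\ba,r}$ or $g_{\ba,r}$. Since $n$ is prime to $p$, the subgroup $H$ contains a Sylow $p$-subgroup of $G$, so it is parabolic by a lemma of Tits \cite[(1.6)]{Sei}. Its index is $[m]$, so it is the stabilizer of a point or a hyperplane. By Lemma \ref{l:pair}, either (i) or (ii) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab94} S.S. Abhyankar, \emph{Nice equations for nice groups}, Israel J. Math. \textbf{88} (1994), 1--23.

\bibitem{Ab97} S.S. Abhyankar, \emph{Projective polynomials}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1643--1650.

\bibitem{AI} S.S. Abhyankar and N.F.J. Inglis, \emph{Galois groups of some vectorial polynomials}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2941--2969.

\bibitem{Bl} A.W. Bluher, \emph{Explicit formulas for strong Davenport pairs}, Acta Arith. \textbf{112} (2004), 397--403.

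\bibitem{BL} T.C. Burness and C.H. Li, \emph{On solvable factors of almost simple groups}, Adv. Math. \textbf{377} (2021), 107499.

\bibitem{DLS} H. Davenport, D.J. Lewis and A. Schinzel, \emph{Equations of the form $f(x)=g(y)$}, Quart. J. Math. Oxford \textbf{12} (1961), 304--312.

\bibitem{Fe} W. Feit, \emph{Some consequences of the classification of finite simple groups}, Proc. Sympos. Pure Math. \textbf{37} (1980), 175--181.

\bibitem{Fr73} M.D. Fried, \emph{The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. \textbf{17} (1973), 128--146.

\bibitem{Fr99} M.D. Fried, \emph{Variables separated polynomials, the genus $0$ problem and moduli spaces}, in Number Theory in Progress, vol. 1, de Gruyter, 1999, 169--228.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math., vol. 224, Springer, 1971.

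\bibitem{Gu} R.M. Guralnick, \emph{Monodromy groups of coverings of curves}, in Galois Groups and Fundamental Groups, MSRI Publications, vol. 41, Cambridge Univ. Press, 2003, 1--46.

\bibitem{GRZ} R.M. Guralnick, J.E. Rosenberg and M.E. Zieve, \emph{A new family of exceptional polynomials in characteristic two}, Ann. of Math. \textbf{172} (2010), 1361--1390.

\bibitem{GS} R.M. Guralnick and J. Saxl, \emph{Monodromy groups of polynomials}, in Groups of Lie Type and their Geometries, London Math. Soc. Lecture Note Ser., vol. 207, Cambridge Univ. Press, 1995, 125--150.

\bibitem{GZ} R.M. Guralnick and M.E. Zieve, \emph{Polynomials with ${\rm PSL}(2)$ monodromy}, Ann. of Math. \textbf{172} (2010), 1315--1359.

\bibitem{Jo} G.A. Jones, \emph{Cyclic regular subgroups of primitive permutation groups}, J. Group Theory \textbf{5} (2002), 403--407.

\bibitem{Ka} W.M. Kantor, \emph{Linear groups containing a Singer cycle}, J. Algebra \textbf{62} (1980), 232--234.

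\bibitem{Mu95} P. M\"uller, \emph{Primitive monodromy groups of polynomials}, Contemp. Math. \textbf{186} (1995), 385--401.

\bibitem{Mu97} P. M\"uller, \emph{A Weil-bound free proof of Schur's conjecture}, Finite Fields Appl. \textbf{3} (1997), 25--32.

\bibitem{Pi} R. Pink, \emph{Euler--Poincar\'e formula in equal characteristic under ordinariness assumptions}, Manuscripta Math. \textbf{102} (2000), 1--24.

\bibitem{Po} B. Poonen, \emph{Fractional power series and pairings on Drinfeld modules}, J. Amer. Math. Soc. \textbf{9} (1996), 783--812.

\bibitem{Sei} G.M. Seitz, \emph{Flag-transitive subgroups of Chevalley groups}, Ann. of Math. \textbf{97} (1973), 27--56.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Math., vol. 67, Springer, 1979.

\bibitem{Se90} J.-P. Serre, \emph{Construction de rev\^etements \'etales de la droite affine en caract\'eristique $p$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 341--346.

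\end{thebibliography}

\end{document}
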